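\documentclass{epl}
\usepackage{amsmath,amssymb}

\newcommand{\rmi}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The correlation hole in decoherence: \protect\\
From the mean purity to the full entanglement spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{The correlation hole in decoherence}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study the joint distribution of all Schmidt coefficients in the strong
coupling random matrix model of decoherence. For any spectrum, time and
bipartition of a large space we determine, up to absolute constants, its total
variation distance from the distribution for a random state. When this distance
is small, the purity fixes the leading deviation of every entanglement measure.
This yields the correlation hole in closed form, in particular for the von
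Neumann entropy. In dimension $N$, of the order of $N^2$ independent Schmidt
spectra are necessary and sufficient to tell chaos from integrability on the
Heisenberg time scale.
\end{abstract}

Experiments on isolated quantum systems now give access to the purity of a
subsystem, and increasingly to the whole spectrum of its density matrix. It is
thus natural to ask how much this spectrum reveals about chaos or integrability
of the dynamics. Gorin and Seligman \cite{gs1,gs2} isolated the role of level
statistics in a model with random orthogonal eigenvectors. Its levels fluctuate
as in the Gaussian orthogonal ensemble (GOE) or the Poisson orthogonal ensemble
(POE). They obtained the mean purity at short times, at the first minimum and at
long times. In between they observed a weak correlation hole, whose calculation
they left open. A small effect on one mean value does not, however, exclude a
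large effect on other measures of entanglement.

For unitary eigenvectors the mean purity has since been found at all times by
Vinayak and \v Znidari\v c \cite{vz}; see also \cite{unitary}. Okyay {\it et
al.} \cite{okyay} treat the first two moments of the GOE evolution, in which the
orthogonal mean purity is implicit. Such group integrals reach only polynomials
in the density matrix. For the Schmidt coefficients themselves, ref.~\cite{vz}
proposed a noncentral Wishart approximation and tested it numerically. In a
related model the von Neumann entropy was obtained with replicas, but only while
the form factor is self-averaging \cite{dhr}, which excludes the correlation
hole. In this letter we treat the full distribution, with rigorous errors small
enough to resolve the hole.

We use the strong coupling model of ref.~\cite{gs1}. The spaces ${\cal H}_1$ and
${\cal H}_2$ have dimensions $2\le n\le m$, and we set $N=nm$ and
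$\kappa=(n-1)(m-1)$. In the product basis $|i,\mu\rangle$ the Hamiltonian is
$H=OEO^T$, where $O$ is Haar distributed on ${\rm O}(N)$ and $E$ is diagonal.
The initial state is a real product state, which we may take to be
$e=|1,1\rangle$. Then $\psi(t)=O\Delta O^Te$ with
$\Delta_\alpha=\exp(-\rmi tE_\alpha)$. The spectrum will enter through
\begin{equation}
Z_k=\sum_\alpha\Delta_\alpha^k=Nf_k\;,\qquad
\eps_t=N^{-1/2}+\sqrt N\,|f_1|^2+|f_2|\;.
\end{equation}

The Schmidt coefficients $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of
${\rm Tr}_2|\psi\rangle\langle\psi|$. By an entanglement measure we mean any
real continuous symmetric function $F$ of them. Examples are the purity
$I=\sum\lambda_i^2$, the entropy $S=-\sum\lambda_i\ln\lambda_i$, the R\'enyi
entropies of positive order and $\max_i\lambda_i$. We write $\av{F}_t$ for the
average over $O$ at time $t$. The average over Haar random {\it complex} unit
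vectors is $\av{F}_{\rm H}$, and the corresponding variance is $\sigma_F^2$. It
is known that \cite{purity}
\begin{equation}
\av{I}_{\rm H}=\frac{n+m}{N+1}=1-\frac{\kappa}{N+1}\;,\qquad
\sigma_I^2=\frac{2(n^2-1)(m^2-1)}{(N+1)^2(N+2)(N+3)}\;.
\label{haar}
\end{equation}
Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and
absolute, and $\asymp$ means equality up to such factors. We put
$J=I-\av{I}_{\rm H}$ and define the regression slope
$s_F=\av{FJ}_{\rm H}/\sigma_I^2$. As $\sigma_I\asymp1/N$, we have
$|s_F|\le CN\sigma_F$.

We shall prove four statements. The first is the orthogonal counterpart of the
formula of ref.~\cite{vz} and serves as input. The other three are our main
results.
\begin{itemize}
\item[1)]{For every spectrum and every time,
\begin{equation}
\av{J}_t=\frac{\kappa}{N+1}\;\frac{\Xi}{(N-1)N(N+2)(N+4)(N+6)}\;,
\label{exact}
\end{equation}
where, with $Y={\rm Re}(\bar Z_2Z_1^2)$,
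\begin{align*}
\Xi={}&(N+4)|Z_1|^4+2(N+2)Y+4(N^2+4N-4)|Z_1|^2\\
&+(N+2)(N+8)|Z_2|^2+2N(N-4)(N+6)\;.
\end{align*}}
\item[2)]{For every spectrum, time and entanglement measure, and every $k\ge3$,
\begin{equation}
\big|\av{F}_t-\av{F}_{\rm H}-s_F\av{J}_t\big|
\le C\sigma_F\,\eps_t^3+C_k\|F\|_\infty\,\eps_t^k\;.
\label{main}
\end{equation}}
\item[3)]{Let $D(t)$ be the total variation distance between the law of the
Schmidt coefficients at time $t$ and their law in a Haar random state. If $N$
exceeds an absolute constant, then for every spectrum and every time
\begin{equation}
D(t)=\frac{\av{|J|}_{\rm H}}{2\sigma_I^2}\av{J}_t+O(\eps_t^3)\;,\qquad
D(t)\asymp\min\Big\{1,\ \frac1N+N|f_1|^4+|f_2|^2\Big\}\;.
\label{tv}
\end{equation}}
\item[4)]{Take unfolded levels $E_\alpha=\Gamma\theta_\alpha/2\pi$ with
$\theta_\alpha\in[-\pi,\pi)$. In the integrable case the $\theta_\alpha$ are
independent and uniform, and we set $K=1$. In the chaotic case they are
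eigenphases of the circular orthogonal ensemble (COE), and $K$ is the GOE form
factor,
\[
K(\tau)=2\tau-\tau\ln(1+2\tau)\quad(\tau\le1)\;,\qquad
K(\tau)=2-\tau\ln\frac{2\tau+1}{2\tau-1}\quad(\tau\ge1)\;.
\]
Let $x=\Gamma t/2\pi$ be a positive integer or any real number $\ge N^{3/4}$,
and let $\tau=x/N$. With a bar denoting the additional average over the
spectrum,
\begin{align}
\overline{\av{F}_t}&=\av{F}_{\rm H}+\frac{s_F\,\kappa\,G(\tau)}{(N+1)N^2}
+O\big(\sigma_FN^{-3/2}+\|F\|_\infty N^{-3}\big)\;,\label{hole}\\
\overline{\av{S}_t}&=\av{S}_{\rm H}-\frac{(n-1)(3-n/m)}{6N^2}
\big[G(\tau)+O(N^{-1/2})\big]\;,\label{entropy}
\end{align}
where
\begin{equation}
G(\tau)=2[1+K(\tau)]^2+K(2\tau)
\end{equation}
and $\av{S}_{\rm H}$ is Page's value \cite{page}. For fixed $\tau>0$ and
$N\to\infty$, the Schmidt spectra of $M$ independent Hamiltonians distinguish
the two ensembles reliably if $M\gg N^2$. If $M\ll N^2$, no test is
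asymptotically better than a guess.}
\end{itemize}

We now derive these statements in turn. The starting point is that the law of
$\psi(t)$ is invariant under the group ${\rm O}(N-1)$ fixing $e$. An orbit of
this group is determined by the component along $e$, together with the Gram
matrix of the real and imaginary parts of the remainder. On the unit sphere it
is therefore labelled by two complex numbers,
\begin{equation}
A=e\cdot\psi=\sum_\alpha O_{11,\alpha}^2\Delta_\alpha\;,\qquad
B=\psi\cdot\psi=\sum_\alpha O_{11,\alpha}^2\Delta_\alpha^2\;,
\end{equation}
where the dot denotes the bilinear product. These are the survival amplitudes at
times $t$ and $2t$. Given $A$ and $B$, the state is uniform on the orbit. We
denote the orbit average by $\av{\cdot}_{A,B}$; it does not depend on the
spectrum.

To obtain the purity we write $1-I$ as the expectation of $1-\Pi$ in
$\psi\otimes\psi$, where $\Pi$ exchanges the two copies of ${\cal H}_1$. On the
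symmetric tensors $1-\Pi$ has trace $N\kappa/2$. Under ${\rm O}(N-1)$ they split
into three blocks. The first is spanned by $e\otimes e$ and
$\sum|i,\mu\rangle\otimes|i,\mu\rangle$, and is annihilated by $1-\Pi$. The
second consists of the $e\otimes z+z\otimes e$ with $z\perp e$ and has dimension
$N-1$. It contributes $\kappa$ to the trace, one unit for each
$z=|i,\mu\rangle$ with $i\ne1$ and $\mu\ne1$. The third consists of the
traceless tensors on $e^\perp$. It has dimension $(N+1)(N-2)/2$ and contributes
the remaining $\kappa(N-2)/2$.

By Schur's lemma the group average of $1-\Pi$ equals $\kappa/(N-1)$ on the
second block and $\kappa/(N+1)$ on the third. The weights of $\psi\otimes\psi$
in these blocks are $2|A|^2(1-|A|^2)$ and $(1-|A|^2)^2-|B-A^2|^2/(N-1)$. Hence
\begin{equation}
\av{J}_{A,B}=\frac{\kappa}{N+1}\;
\frac{(N+4)|A|^4-4|A|^2+|B|^2-2\,{\rm Re}(\bar BA^2)}{N-1}\;.
\label{JAB}
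\end{equation}
The row $O_{11,\alpha}$ is the direction of a real standard Gaussian vector, and
the $l$th cumulant of a squared Gaussian is $2^{l-1}(l-1)!$. With
$N_k=N(N+2)\cdots(N+2k-2)$, the expansion of moments in cumulants gives
\begin{align*}
N_2\av{|A|^2}_t&=|Z_1|^2+2N\;,\qquad N_2\av{|B|^2}_t=|Z_2|^2+2N\;,\\
N_3\,{\rm Re}\av{\bar BA^2}_t&=Y+4|Z_1|^2+2|Z_2|^2+8N\;,\\
N_4\av{|A|^4}_t&=|Z_1|^4+4Y+8(N+4)|Z_1|^2+4|Z_2|^2+8N(N+6)\;.
\end{align*}
Insertion in eq.~(\ref{JAB}) proves eq.~(\ref{exact}). As a check,
$Z_1=Z_2=N$ gives $I=1$. Independent uniform phases give
$\overline\Xi=N(N-1)(9N+48)$, which reproduces the value $I_\infty$ of
ref.~\cite{gs1}.

We turn to a general measure $F$. Let $F^\perp=F-\av{F}_{\rm H}-s_FJ$ and
$\eps=N^{-1/2}+\sqrt N|A|^2+|B|$. The central estimate of this letter is that,
for an absolute constant $c_1$,
\begin{equation}
|\av{F^\perp}_{A,B}|\le C\sigma_F\,\eps^3\qquad\text{if }\eps\le c_1\;.
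\label{core}
\end{equation}
Note that a small $c_1$ also forces $N$ to be large. We first prove an analogue
for Gaussian vectors, and then pass to a single orbit by exponential tilting and
Fourier inversion. The Gaussian step borrows two ideas from the statistics of
spiked matrices: the second moment of a likelihood ratio averaged over a group
\cite{second}, and its grading by Hermite degree \cite{low}. Limit laws of such
ratios for Gaussian spiked models are given in \cite{omh}. Here we need a rate,
a second parameter $B$, and control of orbit measures, which are singular.

Let $X$ be a standard complex Gaussian vector in $\mathbb C^N$, with expectation
$\EE$, and let $X_1=e\cdot X$. We may assume $\sigma_F>0$ and set
${\cal F}(X)=F^\perp(X/|X|)/\sigma_F$, so that $\EE{\cal F}^2\le1$. Let
$U=U_1\otimes U_2$, with independent Haar distributed $U_1\in{\rm U}(n)$ and
$U_2\in{\rm U}(m)$. As ${\cal F}(UX)={\cal F}(X)$, we may average any square
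integrable $L$ over $U$ before using the Cauchy--Schwarz inequality. This gives
\begin{equation}
|\EE\,{\cal F}L|^2\le\EE_U\,\EE\big[\,\overline{L(X)}\,L(UX)\big]\;.
\label{twirl}
\end{equation}
Viewing $X$ as an $n\times m$ matrix, the invariant polynomials are generated by
the ${\rm Tr}(XX^\dagger)^j$. Those of degree at most five are spanned by $1$,
$|X|^2$, $|X|^4$ and $|X|^4I$. Since length and direction of $X$ are
independent, $\cal F$ is orthogonal to {\it all} polynomials in $X,\bar X$ of
degree at most five.

Put $V_{a,b}(X)=\exp(aX_1+b\,X\cdot X/2)$. For complex $a,a',b,b'$ with
$|b|,|b'|<1$ define
\[
L=\;:\!V_{a,b}(\bar X)\,V_{a',b'}(X)\!:\;,\qquad
\Phi(a,a',b,b')=\EE\,{\cal F}L\;,
\]
where the colons denote Wick ordering \cite{janson}. The function $\Phi$ is
analytic. For $a'=\bar a$ and $b'=\bar b$, a comparison of Laplace transforms
shows that $L$ is the density of a Gaussian law $P_{a,b}$ relative to the
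standard one. This law has mean $ae$ and independent components, whose
fluctuations satisfy $\av{|\delta X_j|^2}=1$ and $\av{\delta X_j^2}=b$.

By orthogonality of Wick monomials, the inner expectation in eq.~(\ref{twirl})
is $\Omega_{\bar U}(a,b)\,\Omega_U(a',b')$, where
$\Omega_U(a,b)=\EE[\overline{V_{a,b}(X)}V_{a,b}(UX)]$. With $W=U^TU$, this
Gaussian integral is given by
\begin{equation}
\ln\Omega_U=\sum_{j\ge1}\frac{|b|^{2j}}{2j}{\rm Tr}\,W^j
+\sum_{j\ge0}|b|^{2j}\,e^T\Big[|a|^2UW^j+\frac{a^2\bar b}{2}UW^jU^T
+\frac{\bar a^2b}{2}W^{j+1}\Big]e\;.
\label{overlap}
\end{equation}
Each trace and each matrix element is a function of $U_1$ times a function of
$U_2$. Every such factor has mean zero, because it is homogeneous of positive
degree under a change of phase. For a word of length $l\le2j+2$ in $U_1$ and
$U_1^T$, a matrix element is $l$-Lipschitz in the Hilbert--Schmidt norm, and the
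trace is $l\sqrt n$-Lipschitz. A centred $1$-Lipschitz function on ${\rm U}(n)$
has $L^p$ norm at most $C\sqrt{p/n}$ \cite{meckes}. For $|b|\le1/2$ we thus find
\[
\|\ln\Omega_U\|_p\le Cp\,\big(|b|^2+|a|^2/\sqrt N\big)\;,\qquad p\ge1\;.
\]

Let $\delta$ be the largest of $|a|^2/\sqrt N$, $|a'|^2/\sqrt N$, $|b|$ and
$|b'|$. Summing the exponential series, we find an absolute $c_0$ such that
$\delta\le c_0$ implies $\EE_U|\Omega_U|^4\le2$, and hence $|\Phi|\le2$. The
function $s\mapsto\Phi(sa,sa',s^2b,s^2b')$ is therefore bounded by $2$ on the
disc $|s|^2\le c_0/\delta$. It vanishes to sixth order at $s=0$, because the
coefficient of $s^l$ in $L$ is a polynomial of degree $l$. The Schwarz lemma
gives
\begin{equation}
|\Phi(a,a',b,b')|\le2(\delta/c_0)^3\qquad\text{for }\delta\le c_0\;.
\label{schwarz}
\end{equation}

To pass to a single orbit we condition on $T=(X_1,X\cdot X,|X|^2)\in\mathbb
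R^5$, whose level sets are the orbits. Given $A$ and $B$ with $\eps\le c_1$,
choose
\[
r^2=\frac{N}{1-|A|^2}\;,\qquad a_0=rA\;,\qquad b_0=\frac{B-A^2}{1-|A|^2}\;,
\]
so that $|a_0|^2\le2\sqrt N\eps$ and $|b_0|\le2\eps$. Let $\EE_0$ and $L_0$ be
the expectation and relative density of $P_{a_0,b_0}$, and let $p_0$ be the
density of $T$ under this law. The law is ${\rm O}(N-1)$ invariant, and
$\EE_0T=T_0=(rA,r^2B,r^2)$. For $\xi=(u,v,y)\in\mathbb C^2\times\mathbb R$ put
\[
\xi\cdot T=2\,{\rm Re}(\bar uX_1)+{\rm Re}(\bar v\,X\cdot X)+y|X|^2\;,\qquad
\chi(\xi)=\EE_0\big[{\cal F}\exp(\rmi\,\xi\cdot T)\big]\;.
\]
Then $\chi$ is the Fourier transform of $p_0(T)\,\EE_0[{\cal F}|T]$, which is
integrable and is continuous near $T_0$. Thus
\begin{equation}
p_0(T_0)\,|\av{F^\perp}_{A,B}|\le C\sigma_F\int|\chi(\xi)|\,d\xi\;.
\label{inv}
\end{equation}

At $T=T_0$ the component $X_1$ equals its mean. The Gram matrix of the real and
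imaginary parts of the other components equals $N\Sigma$, where $\Sigma$ is the
real $2\times2$ covariance of one component. This Gram matrix is Wishart
distributed with $N-1$ degrees of freedom, and its density at $N\Sigma$ is
$N^{N-4}\exp(-N)(\det\Sigma)^{-3/2}/[4\pi(N-3)!]$. Stirling's formula gives
$p_0(T_0)\ge cN^{-3/2}$. It remains to show that
$\int|\chi|\le CN^{-3/2}\eps^3$.

We shall use the following bound twice. Consider a real Gaussian vector with
mean $\mu$ and covariance between $1/4$ and $1$, and a real quadratic polynomial
$q$ with Hessian $Q$. Then
\begin{equation}
|\av{\exp(\rmi q)}|\le\det(1+cQ^2)^{-1/4}
\exp\Big(-\frac{c\,|\nabla q(\mu)|^2}{1+\|Q\|^2}\Big)\;.
\label{gauss}
\end{equation}
Indeed, for unit covariance the modulus equals
$\det(1+Q^2)^{-1/4}\exp[-\frac12\nabla q^T(1+Q^2)^{-1}\nabla q]$, as one sees by
diagonalizing $Q$. Rescaling to unit covariance changes $|\nabla q|$ and the
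singular values of $Q$ by bounded factors. We now set
\[
\omega_0=(1-|b_0|^2)^{-1}\;,\qquad\omega=\omega_0-\rmi y\;,\qquad
R=|u|^2/\sqrt N+|v|\;,
\]
and split the integral at $R=c_2|\omega|$. The constant $c_2$ is chosen small
compared with $c_0$, and $c_1$ is chosen last.

Consider first $R\le c_2|\omega|$. Up to normalization, the weight defining
$\chi$ is
\[
\exp\big(-\omega|X|^2+\tfrac12\zeta\,\bar X\cdot\bar X+\tfrac12\zeta'X\cdot X
+\eta\bar X_1+\eta'X_1\big)\;,
\]
where $\zeta=\omega_0b_0+\rmi v$, $\zeta'=\omega_0\bar b_0+\rmi\bar v$,
$\eta=\eta_0+\rmi u$ and $\eta'=\bar\eta_0+\rmi\bar u$, with
$\eta_0=\omega_0(a_0-b_0\bar a_0)$. A positive weight of this form is
proportional to a dilation of some $P_{a,b}$, and $\cal F$ is invariant under
dilations. The normalized average of $\cal F$ is then $\Phi(a,a',b,b')$ with
\[
b=\frac\zeta\omega\;,\quad b'=\frac{\zeta'}\omega\;,\quad
a=\frac{\eta+b\eta'}{\sqrt{\omega(1-bb')}}\;,\quad
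a'=\frac{\eta'+b'\eta}{\sqrt{\omega(1-bb')}}\;.
\]
We continue this identity analytically in the five parameters, along the path
that first switches on $y$ and then $(u,v)$. Along it
$\delta\le C(\eps+R/|\omega|)\le c_0$. Hence
$\chi=\Phi\,\EE_0\exp(\rmi\,\xi\cdot T)$, and $|\Phi|\le C(\eps+R)^3$ by
eq.~(\ref{schwarz}).

The Hessian of $\xi\cdot T$ has the eigenvalues $2(y\pm|v|)$, each $N$ times.
Its gradient at the mean has length $2|u'|$, where $u'=u+v\bar a_0+ya_0$. With
$h^2=y^2+|v|^2$ we have $\eps+R\le C(\eps+h)(1+h^2+|u'|^2)$. We apply
eq.~(\ref{gauss}) and integrate over $u'$. This region then contributes at most
\[
C\int_0^\infty(\eps+h)^3(1+h^2)^4(1+ch^2)^{-N/4}h^2\,dh\le CN^{-3/2}\eps^3\;,
\]
where we used $\eps\ge N^{-1/2}$.

Consider next $R>c_2|\omega|$. Here $|y|<R/c_2$, and $\Lambda=NR>c_2N$ is large.
We apply eq.~(\ref{twirl}) to $L_0\exp(\rmi\,\xi\cdot T)$. The standard Gaussian
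measure times $L_0(X)L_0(UX)$ equals $|\Omega_{\bar U}(a_0,b_0)|^2$ times a
Gaussian probability measure. The latter has real covariance $1/2+O(\eps)$ and a
mean of length $O(N^{1/4})$. Let $\varphi_U$ be its average of $\exp(\rmi q)$,
where $q=\xi\cdot[T(UX)-T(X)]$. The Cauchy--Schwarz inequality and
$\EE_U|\Omega_U|^4\le2$ give
\begin{equation}
|\chi|^4\le2\,\EE_U|\varphi_U|^2\;.
\label{chi4}
\end{equation}
The variable $y$ drops out of $q$. The Hessian of $q$ has the eigenvalues
$\pm2|v||1-w_j|$, where the $w_j$ are the eigenvalues of $W$. Its gradient at
the mean has length at least $2|u||e-U^Te|-C|v|N^{1/4}$.

Put $\gamma=\Lambda^{-1/32}$. We call $U$ regular if $|e-U^Te|\ge\gamma$ and at
least $m/2$ of the $w_j$ satisfy $|1-w_j|\ge\gamma$. The first condition fails
with probability at most $\gamma^{2(m-1)}$, since
$|e-U^Te|^2\ge1-|(U_2)_{11}|^2$. For the second, fix one eigenvalue of
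$U_1^TU_1$. Its products with the eigenvalues of $U_2^TU_2$ are among the $w_j$
and form a COE spectrum of size $m$. Their density relative to uniform phases is
the modulus of a Vandermonde determinant times $(\sqrt\pi/2)^m/(m/2)!$. By
Hadamard's bound $m^{m/2}$ this is at most $C^m$. A union bound over subsets now
shows that $U$ is irregular with probability at most $(C\gamma)^{m/2}$. As
$m\ge\sqrt N$ is large, this is below $\Lambda^{-20}$.

For regular $U$, eq.~(\ref{gauss}) yields
\[
|\varphi_U|^2\le(1+c|v|^2\gamma^2)^{-m/2}
\exp\Big(-c\,\frac{(|u|\gamma-C|v|N^{1/4})_+^2}{1+|v|^2}\Big)\;.
\]
If $|v|\ge\Lambda^{1/8}N^{-1/4}$, then $m|v|^2\gamma^2\ge\Lambda^{3/16}$. By
Bernoulli's inequality the first factor is at most
$(1+c\Lambda^{3/16}/224)^{-112}\le C\Lambda^{-20}$. Otherwise
$|v|<(R/N)^{1/8}\le R/2$, so that $|u|^2\ge\sqrt NR/2\ge c\Lambda^{1/2}$. Then
$|u|\gamma\ge c\Lambda^{7/32}$, while $|v|N^{1/4}\le\Lambda^{1/8}$ and
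$1+|v|^2\le2\Lambda^{1/4}$. The second factor is thus at most
$\exp(-c\Lambda^{3/16})$.

In both cases eq.~(\ref{chi4}) gives $|\chi|\le C(NR)^{-5}$. The part of this
region with $R\le R_0$ has volume at most $C\sqrt NR_0^4$. The region therefore
contributes at most $CN^{-9/2}\le CN^{-3/2}\eps^3$. This completes the proof of
eq.~(\ref{core}).

Statement 2) follows quickly. By eq.~(\ref{JAB}), $|\av{J}_{A,B}|\le C\eps^2/N$
for all $A$ and $B$. For $\eps>c_1$ we therefore have
$|\av{F^\perp}_{A,B}|\le C\|F\|_\infty(1+\eps^2)\le C_k\|F\|_\infty\eps^k$. The
amplitudes $A$ and $B$ are $2$-Lipschitz functions of a uniform real unit
vector, with means $f_1$ and $f_2$. By concentration on the sphere their
fluctuations have $L^p$ norms at most $C\sqrt{p/N}$, so that
$\av{\eps^k}_t\le C_k\eps_t^k$. Averaging over $A$ and $B$ gives
eq.~(\ref{main}). We also record the weaker consequence
\begin{equation}
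|\av{F}_{A,B}-\av{F}_{\rm H}|\le C\sigma_F\,\eps^2\qquad\text{for }\eps\le c_1\;.
\label{weak}
\end{equation}

For statement 3) we take the supremum of eq.~(\ref{main}) over
$\|F\|_\infty\le1$, with $k=3$. This is the first relation in eq.~(\ref{tv}).
Since $|X|^4J$ is a quartic polynomial, Gaussian hypercontractivity
\cite{janson} gives $\av{J^4}_{\rm H}\le9^4\sigma_I^4$. By H\"older's inequality
it follows that $\av{|J|}_{\rm H}\asymp\sigma_I$. Next,
$2(N+2)|Y|\le2|Z_1|^4+\frac12(N+2)(N+8)|Z_2|^2$. For $N>4$ this implies
$\Xi\asymp N|Z_1|^4+N^2|Z_2|^2+N^3$, {\it i.e.} $\av{J}_t\asymp\eps_t^2/N$. Hence
$D(t)\asymp\eps_t^2$ whenever $\eps_t$ is below a small absolute constant.

For larger $\eps_t$ we need $D(t)\ge c$. By the invariant theory of the
orthogonal group, $\av{J^2}_{A,B}$ is a polynomial in $A$, $B$ and their
conjugates. Its degree is at most eight if $B$ is counted twice. By
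eq.~(\ref{weak}) with $F=J^2$, it is $O(N^{-2})$ on a fixed neighbourhood of the
origin in the variables $(N^{1/4}A,B)$. Its coefficients in these variables are
then $O(N^{-2})$, whence
\begin{equation}
\av{J^2}_t\le CN^{-2}(1+\eps_t)^4\;.
\label{J2}
\end{equation}
The Cauchy--Schwarz inequality gives
$\av{J}_t^2\le2D(t)\,(\av{J^2}_t+\sigma_I^2)$. Thus
$D(t)\ge c\,\eps_t^4/(1+\eps_t)^4$, which completes statement 3).

We finally average over the spectrum. By Dyson's theorem \cite{dyson}, the
cluster functions of the COE are sums of half traces of cyclic products of a
translation invariant $2\times2$ kernel. At the frequency
$p\in(N-1)/2+\mathbb Z$ its Fourier symbol is
\[
\begin{pmatrix}1&\rmi p\\0&1\end{pmatrix}\quad(|p|<N/2)\;,\qquad
\begin{pmatrix}0&0\\\rmi/p&0\end{pmatrix}\quad(|p|>N/2)\;.
\]
After conjugation with ${\rm diag}(N^{-1/2},N^{1/2})$, this operator has norm at
most $2$ and squared Hilbert--Schmidt norm $O(N)$. Consequently every joint
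cumulant of fixed order of sums $\sum_\alpha\phi(\theta_\alpha)$ with
$|\phi|\le1$ is $O(N)$. For integers $k\ge1$ the same kernel gives
\[
\overline{\Big|\sum_\alpha\exp(\rmi k\theta_\alpha)\Big|^2}
=2\min(k,N)-\sum_{|p|<N/2<p+k}\frac{k}{p+k}=NK(k/N)+O(1)\;.
\]

For real $x$ we expand $\exp(-\rmi x\theta)$ in a Fourier series, with
coefficients $\sin[\pi(x-k)]/[\pi(x-k)]$. Different modes are uncorrelated by
rotation invariance, and $K$ is bounded and Lipschitz with $K(0)=0$. Let
$\delta Z_1$ be the deviation of $Z_1$ from its mean. The mean of
$|\delta Z_1|^2$ is then $NK(\tau)$ and that of $\delta Z_1^2$ is zero, both up
to an error $C\sum_{j\ge1}j^{-2}\min(j,N)=O(\ln N)$. Under our assumption on
$x$, the mean of $Z_1$ is $O(N^{1/4})$. The same holds for $Z_2$, with $2\tau$
in place of $\tau$. The cumulant bound now yields
\begin{gather*}
\overline{|Z_k|^2}=NK(k\tau)+O(N^{1/2})\quad(k=1,2)\;,\qquad
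\overline{|Z_1|^4}=2N^2K(\tau)^2+O(N^{3/2})\;,\\
\overline Y=O(N^{3/2})\;,\qquad\overline{\eps_t^{\,l}}\le C_lN^{-l/2}\;.
\end{gather*}
For independent levels these relations hold with $K=1$, since cumulants add.
Hence $\overline\Xi=N^3[G(\tau)+O(N^{-1/2})]$, and eq.~(\ref{main}) with $k=6$
proves eq.~(\ref{hole}).

For the entropy we need $\sigma_S$ and $s_S$. On the unit sphere, two functions
of the Schmidt coefficients satisfy
\[
\nabla F\cdot\nabla F'=4\Big[\sum_i\lambda_i\,\partial_iF\,\partial_iF'
-\sum_i\lambda_i\partial_iF\sum_j\lambda_j\partial_jF'\Big]\;.
\]
As $z\ln^2z\le(z-1)^2$, we get
$|\nabla S|^2\le4\sum\lambda_i\ln^2(n\lambda_i)\le4(nI-1)$. The Poincar\'e
inequality, with spectral gap $2N-1$, gives $\sigma_S^2\le2/m^2$. Next, $J$ is a
quartic polynomial orthogonal to all polynomials of lower degree, since their
$U$-averages are constant on the sphere. It is thus a spherical harmonic with
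eigenvalue $8(N+1)$. Put ${\cal M}(\nu)=\av{\sum\lambda_i^\nu}_{\rm H}$. The
identity $8(N+1)\av{SJ}_{\rm H}=\av{\nabla S\cdot\nabla I}_{\rm H}$ becomes
\[
(N+2)\av{SJ}_{\rm H}=-{\cal M}'(2)-\av{S}_{\rm H}\av{I}_{\rm H}\;.
\]
At fixed trace, the recursion for complex Wishart moments \cite{ht} reads
\[
(\nu+2)(N+\nu){\cal M}(\nu+1)=(2\nu+1)(n+m){\cal M}(\nu)
+\frac{(\nu-1)[\nu^2-(m-n)^2]}{N+\nu-1}{\cal M}(\nu-1)\;.
\]
It extends from integer to real $\nu\ge1$, because the Wishart moment is
$(\nu+m-n)!$ times a polynomial in $\nu$. Differentiation at $\nu=1$, with
${\cal M}(0)=n$, gives
\[
3(N+1)\big[{\cal M}'(2)+\av{S}_{\rm H}\av{I}_{\rm H}\big]
=\frac{3N+1-n^2}{m}-3\av{I}_{\rm H}=\frac{(n^2-1)(3m^2-N-1)}{m(N+1)}\;.
\]
With eq.~(\ref{haar}) we obtain the exact slope
\begin{equation}
s_S=-\frac{(N+3)(3m^2-N-1)}{6m(m^2-1)}\;.
\end{equation}
Equation~(\ref{entropy}) now follows from eq.~(\ref{hole}), as
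$\|S\|_\infty=\ln n$ and $1/m\le N^{-1/2}$.

It remains to count samples. At fixed $\tau$ the chaotic ensemble has
$G(\tau)<9$, and the integrable one has $G=9$. The mean purities thus differ at
order $N^{-2}$, while their variances are $O(N^{-2})$ by eq.~(\ref{J2}). The
sample mean of the purity therefore succeeds for $M\gg N^2$. Conversely, in
either ensemble the event $\eps>c_1$ has probability $O(N^{-3})$. Conditional on
its complement, eq.~(\ref{weak}) shows that the Schmidt spectrum has a density
relative to the Haar law, within $C/N$ of unity in $L^2$. The law of $M$
independent spectra is then within
$[(1+C/N^2)^M-1]^{1/2}+O(MN^{-3})$ of the Haar product law in total variation.
This tends to zero for $M\ll N^2$, which completes statement 4).

We have extended the analysis of strong coupling from the mean purity to the
distribution of the entire Schmidt spectrum. For large $N$ this distribution
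approaches that of a random state if and only if $\sqrt N|f_1|^2$ and $|f_2|$
both tend to zero. The first scale is the one at which the largest coefficient
joins the bulk in the Wishart approximation \cite{vz}. The second condition is
due to time reversal invariance. In this model no spectrum brings the distance
below order $1/N$ at any time. Equation~(\ref{core}) also covers Haar unitary
eigenvectors. There the law of $\psi(t)$ is ${\rm U}(N-1)$ invariant, so that
$A-f_1$ and $B-A^2$ are of order $N^{-1/2}$ in every $L^p$. Statement 2) then
holds with $|f_2|$ omitted from $\eps_t$ and with the mean purity of
ref.~\cite{vz}.

To the order shown in eq.~(\ref{hole}), all entanglement measures have the same
correlation hole, up to the factor $s_F$. Its shape $G$ rises from $2$ to the
integrable value $9$, is quadratic in the form factor, and contains a term at
twice the time. The hole keeps its full depth for $\tau\ll1$, so the
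equalization of the two ensembles expected in ref.~\cite{gs1} sets in only on
the Heisenberg scale. On that scale the conclusion of ref.~\cite{gs1}, that
spectral statistics matter little, holds for every function of the Schmidt
spectrum: none detects chaos with a smaller order of samples than the purity.
Our constants are not optimized, and weak coupling and specially prepared wave
packets lie outside these results.

\begin{thebibliography}{99}

\bibitem{gs1} T.~Gorin and T.~H.~Seligman, {\it Decoherence in chaotic and
integrable systems: A random matrix approach}, arXiv:nlin/0101018.

\bibitem{gs2} T.~Gorin and T.~H.~Seligman, {\it A random matrix approach to
decoherence}, arXiv:quant-ph/0112030.

\bibitem{vz} Vinayak and M.~\v Znidari\v c, {\it Subsystem dynamics under random
Hamiltonian evolution}, arXiv:1107.6035.

\bibitem{unitary} M.~Gessner and H.-P.~Breuer, arXiv:1301.1033; Y.-Z.~You and
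Y.~Gu, arXiv:1803.10425; D.~Chernowitz and V.~Gritsev, arXiv:2001.00140.

\bibitem{okyay} M.~Okyay, O.~Hart, R.~Nandkishore and A.~J.~Friedman, {\it Exact
analytic toolbox for quantum dynamics with tunable noise strength II:
time-reversal symmetry}, arXiv:2612.45786.

\bibitem{dhr} J.~de Boer, J.~Hollander and A.~Rolph, {\it Page curves and
replica wormholes from random dynamics}, arXiv:2311.07655.

\bibitem{purity} E.~Lubkin, J. Math. Phys. {\bf 19} (1978) 1028; O.~Giraud,
arXiv:quant-ph/0611285.

\bibitem{page} D.~N.~Page, Phys. Rev. Lett. {\bf 71} (1993) 1291.

\bibitem{second} A.~Montanari, D.~Reichman and O.~Zeitouni, arXiv:1411.6149;
A.~Perry, A.~S.~Wein, A.~S.~Bandeira and A.~Moitra, arXiv:1807.00891.

\bibitem{low} D.~Kunisky, A.~S.~Wein and A.~S.~Bandeira, arXiv:1907.11636.

\bibitem{omh} A.~Onatski, M.~J.~Moreira and M.~Hallin, Ann. Statist. {\bf 41}
(2013) 1204; D.~Banerjee and Z.~Ma, arXiv:1804.00567.

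\bibitem{janson} S.~Janson, {\it Gaussian Hilbert Spaces} (Cambridge University
Press) 1997, chapters 3 and 5.

\bibitem{meckes} E.~S.~Meckes and M.~W.~Meckes, Electron. Commun. Probab.
{\bf 18} (2013), no.~78.

\bibitem{dyson} F.~J.~Dyson, Commun. Math. Phys. {\bf 19} (1970) 235.

\bibitem{ht} U.~Haagerup and S.~Thorbj{\o}rnsen, Expo. Math. {\bf 21} (2003)
293.

\end{thebibliography}

\end{document}
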